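\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Conformal parabolicity and Liouville properties]{Conformal parabolicity and Liouville properties under a spectral Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete noncompact Riemannian $m$-manifold, $m\geq3$, on which $-\tau\Delta+Ric\geq0$ for some $\tau<\frac{4}{m-1}$ is $m$-parabolic. The constant is sharp. This extends to all dimensions the theorem of Fischer-Colbrie--Schoen and Castillon on the conformal type of surfaces. In the same sharp range, bounded $p$-harmonic functions are constant for $2\leq p\leq m+1$, with no assumption on their energy, and finitely generated subgroups of the fundamental group have polynomial growth of degree at most $m$. The cut-off functions in the proof are truncated Green's functions averaged over their poles. We give applications to harmonic maps, $p$-harmonic morphisms, conformal maps and stable minimal hypersurfaces.
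\end{abstract}
\maketitle

\section{Introduction}

Liouville theorems for the $p$-Laplacian connect the curvature of a manifold with its conformal type and its topology.

Throughout, $M$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $m\geq3$. For $p>1$, the weak solutions $u\in W^{1,p}_{loc}(M)$ of
\[
\Delta_pu:=\dv\left(|\nabla u|^{p-2}\nabla u\right)=0
\]
are called \textit{$p$-harmonic}. They are of class $C^{1,\alpha}_{loc}$ \cite{D,To}. The manifold is \textit{$p$-parabolic} if all its compact subsets have zero $p$-capacity. For $p=m$ this depends only on the conformal class of the metric, and $M$ is then called \textit{conformally parabolic}.

Let $-V(x)$ be the least eigenvalue of the Ricci tensor at $x$. The function $V$ is locally Lipschitz and may change sign. For $\tau>0$ we consider the spectral Ricci bound $-\tau\Delta+Ric\geq0$, that is,
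\begin{equation}
\int_MV\phi^2\leq\tau\int_M|\nabla\phi|^2\qquad\text{for all }\phi\in C_0^\infty(M).
\tag{$S_\tau$}
\end{equation}
It holds whenever $M$ carries a weighted Poincar\'e inequality $\int\rho\phi^2\leq\int|\nabla\phi|^2$ and $Ric\geq-\tau\rho$. This is the setting of P. Li and J. Wang \cite{LW}. In it, S.C. Chang, J.T. Chen and S.W. Wei \cite{CCW} showed, for an explicit range of $\tau$, that $p$-harmonic functions of finite $p$-energy are constant and that $M$ has at most one $p$-hyperbolic end.

When $Ric\geq0$, much more is true. Bishop's volume bound makes $M$ conformally parabolic. The Liouville theorems of S.T. Yau \cite{Y} and S.Y. Cheng \cite{Ch} need no energy assumption. By J. Milnor \cite{Mi}, finitely generated subgroups of $\pi_1(M)$ have polynomial growth of degree at most $m$. For surfaces one knows how far such results persist under $(S_\tau)$. D. Fischer-Colbrie and R. Schoen \cite{FS} proved conformal parabolicity for $\tau\leq1$, and P. Castillon \cite{Ca} reached the optimal range $\tau<4$.

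For $m\geq3$ and $\tau<\frac1{m-2}$, a conformal change produces a complete metric with nonnegative finite-dimensional Bakry--\'Emery curvature, so comparison geometry is available \cite{CMT,CMMR}. Hyperbolic space, however, satisfies $(S_\tau)$ only for $\tau\geq\frac4{m-1}$. For $\tau<\frac4{m-1}$, Antonelli, Pozzetta and Xu \cite{APX} and Catino, Mari, Mastrolia and Roncoroni \cite{CMMR} proved that a noncompact $M$ either has one end or is the product of a line with a compact manifold. Antonelli and Xu \cite{AX} obtained a sharp volume bound for closed manifolds with a positive spectral bound. Hong and Wang \cite{HW} proved polynomial weighted volume growth of certain mixed radial balls, in a range of parameters. The work closest to ours is that of Cabr\'e, Catino, Mari, Mastrolia and Roncoroni \cite{CCMMR}, who extended Colding's gradient estimate \cite{Co} for the Green's function to spectral bounds.

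These results do not control the volume of geodesic balls in the range $\tau<\frac4{m-1}$, so cut-off functions made from the distance are not known to have small $m$-energy. Cut-off functions made from a single Green's function, as in \cite{CL,CCMMR}, meet another difficulty: Bochner's formula then sees the Ricci tensor in one direction only.

Our remedy is to move the pole. We use the cut-off functions
\[
\eta_t(x)=\int\min\{G(x,y),t\}\,d\mu_t(y),
\]
where $G$ is the Green's function and $\mu_t$ is a measure of mass $1/t$ on $\{t<G(o,\cdot)<2t\}$. The inequalities of H\"older and Hardy reduce a uniform bound for $\int|\nabla\eta_t|^m$ to an $L^{m-1}$ estimate for the operator $-\Delta-\frac{m-2}{m-1}V$. That estimate is available when $\tau<\frac4{m-1}$.

\begin{theorem}\label{T1}
Let $M^m$, $m\geq3$, be complete and noncompact, and assume $(S_\tau)$ with
\begin{equation}\label{tau}
0<\tau<\frac4{m-1}.
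\end{equation}
Then $M$ is conformally parabolic. More generally, $M$ is $p$-parabolic for $m\leq p<2+\frac4\tau$.
\end{theorem}

The range of $p$ always contains $[m,m+1]$. Nothing is assumed about volume growth, Sobolev inequalities or pointwise curvature bounds. For $p\geq m$ the hypothesis of \cite[Theorem 1.1]{CCW} reads $\tau<4/p$, so the manifolds considered there have in fact no $p$-hyperbolic end.

Theorem \ref{T1} leads to Liouville theorems without energy assumptions, and to the spectral form of Milnor's theorem.

\begin{theorem}\label{T2}
Let $M$ be as in Theorem \ref{T1}.

\noindent(I). Every bounded $p$-harmonic function on $M$ is constant if

(1) $2\leq p<2+\frac4\tau$, or

(2) $1<p<2$ and $\tau<\frac{4(p-1)(m-p)}{(m-1)(m-2)}$.

\noindent(II). Every positive $p$-harmonic function on $M$ is constant if

(3) $m\leq p<2+\frac4\tau$, or

(4) $p=2$ and $\tau<\frac1{m-1}+\frac1{m-2}$.
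\end{theorem}

\begin{theorem}\label{T3}
Let $M^m$, $m\geq3$, be complete and satisfy $(S_\tau)$ and \eqref{tau}. Then every finitely generated subgroup of $\pi_1(M)$ has polynomial growth of degree at most $m$, and is therefore virtually nilpotent. In particular $b_1(M)\leq m$.
\end{theorem}

Theorem \ref{T1}, cases (1) and (3) of Theorem \ref{T2}, and Theorem \ref{T3} all fail at $\tau=\frac4{m-1}$ (Section \ref{sharp}). We do not claim that the upper limit $2+\frac4\tau$, or the constants in (2) and (4), are optimal.

In Section 5 we also extend Cheng's Liouville theorem for bounded harmonic maps, prove a Picard-type theorem for $p$-harmonic morphisms, and uniformize locally conformally flat manifolds. All these results apply to complete two-sided stable minimal hypersurfaces of dimension $3\leq m\leq5$ in manifolds of nonnegative sectional curvature. As a by-product, the known stable Bernstein theorems in $\R^4$, $\R^5$ and $\R^6$ receive a common proof.

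Section 2 collects facts on $p$-parabolicity and Green's functions. In Section 3 we derive integral estimates for a perturbed $p$-Laplace equation. Theorem \ref{T1} is proved in Section 4, and its consequences in Section 5. The Appendix constructs the approximate solutions used in Section 3 and gives the examples.

Integrals with no measure indicated are taken with respect to the Riemannian volume, and
\[
\kappa=\frac{m-2}{m-1}.
\]

\section{$p$-Parabolicity}

In Sections 2--4, $M$ is noncompact. The $p$-capacity of a compact set $K$ is the infimum of $\int|\nabla\zeta|^p$ over all $\zeta\in C_0^\infty(M)$ with $\zeta\geq1$ on $K$. Thus $M$ is $p$-parabolic if and only if there are compactly supported Lipschitz functions $\zeta_j$ such that
\begin{equation}\label{cut}
0\leq\zeta_j\leq1,\qquad\int|\nabla\zeta_j|^p\to0,
\end{equation}
and $\zeta_j=1$ on any given compact set for large $j$. Otherwise $M$ is \textit{$p$-hyperbolic}.

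\begin{definition}
$\D^p$ is the linear space of $L^1_{loc}$-limits of sequences of compactly supported functions $w_j\in W^{1,p}(M)$ with $\sup_j\|\nabla w_j\|_p<\infty$.
\end{definition}

\begin{lemma}\label{Dp}
(a) If $w\in\D^p$, there are $w_j\in C_0^\infty(M)$ with $w_j\to w$ in $L^1_{loc}$ and a.e., and $\nabla w_j\to\nabla w$ in $L^p$.

(b) If $w_k\in\D^p$, $\sup_k\|\nabla w_k\|_p<\infty$ and $w_k\to w$ in $L^1_{loc}$, then $w\in\D^p$.

(c) If $0\leq\eta\leq w\in\D^p$ and $\nabla\eta\in L^p$, then $\eta\in\D^p$.

(d) $M$ is $p$-parabolic if and only if $1\in\D^p$.
\end{lemma}

\begin{proof}
The gradients of a defining sequence converge weakly in $L^p$. So (a) follows from Mazur's lemma and smoothing, and (b) follows from (a) by a diagonal argument. For (c), use $\min\{\eta,w_j^+\}$.

If $1\in\D^p$, the sequence in (a) tends to $1$ in $W^{1,p}_{loc}$ by the local Poincar\'e inequality. Let $\chi_0\in C_0^\infty(M)$ equal $1$ on a compact set $K$. Then $w_j+\chi_0(1-w_j)$ equals $1$ on $K$ and its $p$-energy tends to $0$. The converse in (d) follows from \eqref{cut}.
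\end{proof}

Suppose that $M$ is $2$-hyperbolic. Its minimal positive Green's function $G(x,y)=G_y(x)$, with $-\Delta G_y=\delta_y$, is symmetric. It is the increasing limit of the Dirichlet Green's functions $G^j$ of an exhaustion by smooth bounded domains $D_j$. By the maximum principle, $G_y$ is bounded outside any neighborhood of $y$. For $t>0$,
\begin{equation}\label{flux}
\min\{G_y,t\}\in\D^2,\qquad\int_{\{G_y<t\}}|\nabla G_y|^2=t.
\end{equation}
Indeed, the functions $\psi_j=\min\{G^j_y,t\}$ have energy $t$, which gives the first claim. Their gradients vanish on a fixed neighborhood of $y$ and converge weakly in $L^2$. The second claim is the limit of $\int\langle\nabla G_y,\nabla\psi_j\rangle=t$.

We also use Hardy's inequality and its local consequence (see \cite[Section 1]{LW} and \cite[Section 2]{CMMR}). For $y\in M$, compact $K\subset M$ and compactly supported $\phi\in W^{1,2}(M)$,
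\begin{equation}\label{hardy}
\int|\nabla\log G_y|^2\phi^2\leq4\int|\nabla\phi|^2,\qquad\int_K\phi^2\leq C_K\int|\nabla\phi|^2.
\end{equation}
It will be essential that the first constant does not depend on $y$.

\section{Bochner's formula and Caccioppoli's inequality}

We do not know that $G_y$ tends to zero at infinity. To make use of completeness, we approximate capacity potentials by compactly supported solutions of
\begin{equation}\label{eq}
\Delta_pu=h|\nabla u|^{p-1},
\end{equation}
where $h$ blows up at the boundary of a large domain. This device is modeled on Gromov's $\mu$-bubbles, as used in \cite{APX}, which correspond to $p=1$.

Let $u\in C^1(U)$ solve \eqref{eq} weakly on an open set $U$, with $h$ smooth, and put $f=|\nabla u|$. By elliptic regularity $u$ is smooth on $\{f>0\}$. There we set
\[
\nu=\frac{\nabla u}f,\quad H=\dv\nu,\quad X=\nabla\log f,\quad X_1=\langle X,\nu\rangle,\quad X^\top=X-X_1\nu.
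\]
The first lemma is Bochner's formula together with the refined Kato inequality, written in terms of level sets.

\begin{lemma}\label{Bo}
On $\{f>0\}$ we have $H=h-(p-1)X_1$ and
\begin{equation}\label{bochner}
\dv\left(X^\top-H\nu\right)\geq-\kappa H^2-V.
\end{equation}
\end{lemma}

\begin{proof}
The first formula is $\dv(f^{p-1}\nu)=hf^{p-1}$. Next, $\nabla_\nu\nu=X^\top$, and the Ricci identity gives
\[
\dv\left(\nabla_\nu\nu-H\nu\right)=|\mathrm{II}|^2-H^2+Ric(\nu,\nu),
\]
where $\mathrm{II}$ is the second fundamental form of the level sets. Finally, $|\mathrm{II}|^2\geq H^2/(m-1)$.
\end{proof}

We call a pair $(p,q)$ \textit{admissible} if $b=q-2$ is positive and
\begin{equation}\label{adm}
\frac{\tau b^2}4<\min\left\{b,\ (p-1)b-\kappa(p-1)^2\right\}.
\end{equation}
Under \eqref{tau}, this holds whenever
\begin{equation}\label{adm2}
p-1\leq b\leq(m-2)(p-1)\quad\text{and}\quad\tau b<4,
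\end{equation}
because
\[
(p-1)b-\kappa(p-1)^2-\frac{b^2}{m-1}=\frac{\big(b-(p-1)\big)\big((m-2)(p-1)-b\big)}{m-1}.
\]
In particular, \eqref{tau} makes $(2,m)$ admissible, and also $(p,p+1)$ for $p<1+\frac4\tau$.

\begin{lemma}\label{Cac}
Assume $(S_\tau)$, and let $(p,q)$ be admissible, $b=q-2$. Let $\zeta\geq0$ be Lipschitz with compact support in $U$, and put $\Xi=|\nabla\zeta|+|h|\zeta$. Then $f^{b/2}\in W^{1,2}_{loc}(U)$ and, with $C=C(m,p,q,\tau)$,
\begin{align}
\int|\nabla(\zeta f^{b/2})|^2&\leq C\int f^b\,\Xi^2,\label{c1}\\
\int\zeta^2f^q&\leq C\sup_U|u|^2\int f^b\,\Xi^2.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Let $f_\epsilon=\max\{f,\epsilon\}$ and
\begin{equation}\label{psi}
\psi=\zeta^2(f_\epsilon^b-\epsilon^b).
\end{equation}
This function is Lipschitz and has compact support in $\{f>0\}$. We multiply \eqref{bochner} by $\psi$, integrate, and apply $(S_\tau)$ to $\zeta f_\epsilon^{b/2}$. For fixed $\zeta$ this gives
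\[
\int\langle X^\top-H\nu,\nabla\psi\rangle\leq\int_{\{f>\epsilon\}}f^b\left(\kappa\zeta^2H^2+\tau\left|\tfrac b2\zeta X+\nabla\zeta\right|^2\right)+O(\epsilon^b).
\]
On $\{f>\epsilon\}$ we have $\nabla\psi=b\zeta^2f^bX+2\zeta(f^b-\epsilon^b)\nabla\zeta$. Substitute $H=h-(p-1)X_1$ and move the terms quadratic in $X$ to the left. They add up to $\zeta^2f^b$ times
\[
\left(b-\frac{\tau b^2}4\right)|X^\top|^2+\left((p-1)b-\kappa(p-1)^2-\frac{\tau b^2}4\right)X_1^2,
\]
which is positive definite by \eqref{adm}. The other terms are bounded by $Cf^b(\zeta|X|\Xi+\Xi^2)$. We absorb, and then let $\epsilon\to0$, to get
\begin{equation}\label{c3}
\int_{\{f>0\}}\zeta^2f^b|X|^2\leq C\int f^b\,\Xi^2.
\end{equation}
So $f_\epsilon^{b/2}$ is bounded in $W^{1,2}_{loc}(U)$, and \eqref{c1} follows.

Since $\Delta u=f(H+X_1)$, the identity $\int\dv(u\psi\nabla u)=0$ yields
\[
\int\psi f^2\leq C\sup|u|\int_{\{f>0\}}\zeta f^{b+1}\left(\zeta|X|+\Xi\right).
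\]
Now let $\epsilon\to0$ and use the Cauchy--Schwarz inequality and \eqref{c3}. This proves \eqref{c2}.
\end{proof}

We turn to the approximate solutions. By completeness there is a smooth proper function $r\geq0$ on $M$ with $|\nabla r|\leq1$. Fix a nonempty compact smooth domain $K$ and a function $\chi_0\in C_0^\infty(M)$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ near $K$. Put $\chi=1-\chi_0$. For $l\geq1$ and $R>1+\max_{\operatorname{supp}\chi_0}r$, let
\begin{equation}\label{h}
\Omega_R=\{r<R\},\qquad h=\frac{2l}{R-r}.
\end{equation}
Proposition \ref{ex} provides $u_R\in W_0^{1,p}(\Omega_R)$, with $0\leq u_R\leq1$ and $u_R=1$ on $K$, which is a $C^1$ weak solution of \eqref{eq} on $\Omega_R\setminus K$ and satisfies
\begin{equation}\label{ap}
\int_{\Omega_R}\left(|\nabla u_R|^p+h^{l+1}|\nabla u_R|^{p-1}\right)\leq C,
\end{equation}
with $C$ independent of $R$. We extend $u_R$ by zero. By the interior $C^{1,\alpha}$ estimates \cite{D,To}, $u_R$ converges in $C^1_{loc}(M\setminus K)$ along some sequence $R\to\infty$. The limit $u_\infty\in\D^p$ equals $1$ on $K$ and is $p$-harmonic on $M\setminus K$.

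\begin{proposition}\label{P}
Assume $(S_\tau)$. Let $(p,q)$ be admissible with $q\geq p+1$, and take $l=q-p$. Then
\[
\chi u_\infty\in\D^s\quad\text{for }p\leq s\leq q,\qquad\chi^{q/2}|\nabla u_\infty|^{(q-2)/2}\in\D^2.
\]
\end{proposition}

\begin{proof}
Let $\sigma=\min\{1,(\frac{R-r}\epsilon-1)^+\}$, so that $|\nabla\sigma|\leq h$. We apply Lemma \ref{Cac} to $u_R$ with $\zeta=(\chi\sigma)^{q/2}$. Put $F=\chi\sigma|\nabla u_R|$. Since $b\geq p-1$, for every $\delta>0$ we have
\[
f^b\,\Xi^2\leq CF^b\left(|\nabla\chi|^2+h^2\right)\leq\delta F^q+C_\delta\left(|\nabla\chi|^q+h^{l+1}F^{p-1}\right).
\]
For the term containing $h$, distinguish whether $h/F$ is small or not. The left side of \eqref{c2} is $\int F^q$, which is finite. Taking $\delta$ small and using \eqref{ap} and \eqref{c1}, we obtain
\[
\int F^q+\int\left|\nabla\left(\zeta|\nabla u_R|^{b/2}\right)\right|^2\leq C,
\]
uniformly in $\epsilon$ and $R$.

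Taking $\epsilon=1$ and $R\to\infty$ gives the second assertion. Letting $\epsilon\to0$ shows that $\nabla(\chi u_R)$ is bounded in $L^q$. It is bounded in $L^p$ by \eqref{ap}, hence in $L^s$, and the first assertion follows.
\end{proof}

\begin{corollary}\label{up}
Assume $(S_\tau)$, and let $(p,q)$ be admissible with $q\geq p+1$. If $M$ is $p$-parabolic, then it is $s$-parabolic for all $s\in[p,q]$.
\end{corollary}

\begin{proof}
Test $\Delta_pu_\infty=0$ with $(1-u_\infty)\zeta_j^p\in W^{1,p}_0(M\setminus K)$, where $\zeta_j$ is as in \eqref{cut}. This gives $\|\zeta_j\nabla u_\infty\|_p\leq p\|\nabla\zeta_j\|_p\to0$. Hence $u_\infty\equiv1$, and $1=\chi u_\infty+\chi_0\in\D^s$.
\end{proof}

\begin{corollary}\label{maj}
Assume $(S_\tau)$ and \eqref{tau}, and let $M$ be $2$-hyperbolic. For each $y\in M$ there are positive continuous functions $\Theta\in\D^m$ and $\Phi\in\D^2$ such that, outside a compact set,
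\[
G_y\leq\Theta,\qquad|\nabla G_y|^{(m-2)/2}\leq\Phi.
\]
\end{corollary}

\begin{proof}
Take $(p,q)=(2,m)$ and $K=\{G_y\geq L\}$, where $L$ is a large regular value of $G_y$. Since $u_R$ is subharmonic on $\Omega_R\setminus K$, the weak maximum principle gives $Lu_R\leq G_y$. It also gives $G_y^j\leq Lu_\infty$ on $D_j\setminus K$. Therefore $Lu_\infty=\min\{G_y,L\}$. By Proposition \ref{P} and \eqref{flux} we may take
\[
\Theta=\chi G_y+\chi_0,\qquad\Phi=\chi^{m/2}|\nabla G_y|^{(m-2)/2}+\min\{G_y,L\}.\qedhere
\]
\end{proof}

\section{The Proof of Theorem \ref{T1}}

In the three lemmas below, $M$ satisfies the hypotheses of Theorem \ref{T1} and is $2$-hyperbolic. Put
\[
\delta_s=\frac{4(s-1)}{s^2}-\kappa\tau.
\]
Then $\delta_{m-1}=\kappa\left(\frac4{m-1}-\tau\right)$, so \eqref{tau} says exactly that $\delta_{m-1}>0$.

In particular $\kappa\tau<1$, and the quadratic form of $-\Delta-\kappa V$ is at least $(1-\kappa\tau)\int|\nabla\phi|^2$. By \eqref{hardy} this operator is subcritical. Hence its Dirichlet Green's functions $\Gamma^j$ on $D_j$ increase to a positive Green's function $\Gamma(x,y)=\Gamma_y(x)$ on $M$; see \cite[Section 2]{CMMR}.

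The first lemma is a variant of the estimates in \cite{Co} and \cite[Theorem 1.2]{CCMMR}. We include a proof, because the latter assumes a nonnegative potential and, for $m=3$, a smaller range of $\tau$.

\begin{lemma}\label{grad}
Let $c_m=(m-2)|S^{m-1}|^{1/(m-1)}$. For all $x\neq y$,
\[
|\nabla G_y(x)|^\kappa\leq c_m\Gamma(x,y).
\]
\end{lemma}

\begin{proof}
Fix $c>c_m$ and let $z=(|\nabla G_y|^\kappa-c\Gamma_y)^+$. As $d=d(x,y)\to0$,
\[
|\nabla G_y|\sim\frac{d^{1-m}}{|S^{m-1}|},\qquad\Gamma_y\sim\frac{d^{2-m}}{(m-2)|S^{m-1}|}.
\]
So $z$ vanishes near $y$. It also vanishes near the critical points of $G_y$, and is therefore locally Lipschitz on $M$.

For $p=2$ and $h=0$, \eqref{bochner} gives $\Delta\log f\geq-\kappa|\nabla\log f|^2-V$, that is, $\Delta f^\kappa+\kappa Vf^\kappa\geq0$. Hence $\Delta z+\kappa Vz\geq0$ weakly on $M$. Test this with $\zeta^2z^{s-1}$, where $s=m-1\geq2$, and put $Z=z^{s/2}$. By $(S_\tau)$,
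\[
\frac{4(s-1)}{s^2}\int\zeta^2|\nabla Z|^2+\frac4s\int\zeta Z\langle\nabla\zeta,\nabla Z\rangle\leq\kappa\tau\int|\nabla(\zeta Z)|^2.
\]
Since $\delta_{m-1}>0$, it follows that
\begin{equation}\label{Z}
\int\zeta^2|\nabla Z|^2\leq C\int Z^2|\nabla\zeta|^2.
\end{equation}
By density this holds for all compactly supported $\zeta\in W^{1,2}(M)$.

The function $Z$ is continuous and $Z\leq|\nabla G_y|^{(m-2)/2}$. So $Z\leq C\Phi$ on $M$, with $\Phi$ from Corollary \ref{maj}. Approximate $\Phi$ by $\Phi_j$ as in Lemma \ref{Dp}(a), and take $\zeta=\min\{1,\Phi_j^+/\Phi\}$. As $j\to\infty$, we have $\zeta\to1$ a.e. and
\[
\Phi|\nabla\zeta|\leq|\nabla\Phi_j-\nabla\Phi|+(1-\zeta)|\nabla\Phi|\to0\quad\text{in }L^2.
\]
By \eqref{Z} and Fatou's lemma, $Z$ is constant, so $Z\equiv0$. Finally let $c\to c_m$.
\end{proof}

Fix $o\in M$ and $t>0$. By \eqref{flux}, the integral of $|\nabla G_o|^2$ over $\{t<G_o<2t\}$ equals $t$. Choose a bounded measurable subset $E_t$ of this set on which the integral equals $t/2$. Let $\mu_t$ be the measure with density $2t^{-2}|\nabla G_o|^2\mathbf 1_{E_t}$. This density is bounded, and is at most $8|\nabla\log G_o|^2$. Thus, by \eqref{hardy},
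\begin{equation}\label{mu}
\mu_t(M)=\frac1t,\qquad\int\phi^2\,d\mu_t\leq32\int|\nabla\phi|^2
\end{equation}
for compactly supported $\phi\in W^{1,2}(M)$. We define
\[
W_t(x)=\int\Gamma(x,y)\,d\mu_t(y),\qquad\eta_t(x)=\int\min\{G(x,y),t\}\,d\mu_t(y).
\]
Averaging over distant poles is suggested by the entropy approach to the Liouville property \cite{K}, although no result of that theory is used.

\begin{lemma}\label{mom}
Let $s\geq2$ and $\delta_s>0$. There is $C=C(m,\tau,s)$ such that, for all $t>0$, all $y\in M$ and all compact $K$,
\[
\int W_t^s|\nabla\log G_y|^2\leq\frac Ct,\qquad\int_KW_t^s\leq\frac{C\,C_K}t.
\]
\end{lemma}

\begin{proof}
For large $j$, the function $w=\int\Gamma^j(\cdot,y)\,d\mu_t(y)$ is a bounded nonnegative solution in $W_0^{1,2}(D_j)$ of $-\Delta w-\kappa Vw=\mu_t$. Test this equation with $w^{s-1}$, and put $I=\int|\nabla w^{s/2}|^2$. By $(S_\tau)$, H\"older's inequality and \eqref{mu},
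\[
\delta_sI\leq\int w^{s-1}d\mu_t\leq\left(\int w^sd\mu_t\right)^{1-\frac1s}t^{-\frac1s}\leq(32I)^{1-\frac1s}\,t^{-\frac1s}.
\]
Hence $I\leq32^{s-1}\delta_s^{-s}t^{-1}$. Apply \eqref{hardy} to $w^{s/2}$, and let $j\to\infty$ by monotone convergence.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{main}
The functions $\eta_t$ have the following properties.

(i) $\int|\nabla\eta_t|^m\leq C(m,\tau)$ for all $t>0$.

(ii) $\eta_t\in\D^m$.

(iii) $\eta_t\to1$ locally uniformly as $t\to0$.
\end{lemma}

\begin{proof}
We have $0\leq\eta_t\leq1$, and $\eta_t(o)=1$ because $G(o,y)>t$ on $E_t$. The functions $\min\{G_y,t\}$ are locally Lipschitz, uniformly in $y\in E_t$. So $\eta_t$ is locally Lipschitz, and for a.e. $x$,
\begin{equation}\label{deta}
|\nabla\eta_t(x)|\leq\int_{\{y:\,G(x,y)<t\}}|\nabla G_y(x)|\,d\mu_t(y).
\end{equation}

(i) Observe that $\kappa\cdot\frac{m-1}m+2\cdot\frac1m=1$. By H\"older's inequality in $y$ and Lemma \ref{grad},
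\begin{align*}
|\nabla\eta_t(x)|^m&\leq\left(\int|\nabla G_y(x)|^\kappa d\mu_t(y)\right)^{m-1}\int_{\{y:\,G(x,y)<t\}}|\nabla G_y(x)|^2d\mu_t(y)\\
&\leq\big(c_mW_t(x)\big)^{m-1}\,t^2\int|\nabla\log G_y(x)|^2d\mu_t(y).
\end{align*}
We integrate in $x$, exchange the integrals, and use Lemma \ref{mom} with $s=m-1$ for each $y$. This gives
\[
\int|\nabla\eta_t|^m\leq c_m^{m-1}\,t^2\cdot\frac Ct\cdot\mu_t(M)=c_m^{m-1}C.
\]

(ii) Apply Harnack's inequality to $G(x,\cdot)$ on a bounded domain containing $o$ and $\overline{E_t}$. It gives $\eta_t(x)\leq C_tG_o(x)$ for $x$ outside a compact set. Hence $\eta_t\leq C_t'\Theta$ on $M$, where $\Theta\in\D^m$ is given by Corollary \ref{maj} for the pole $o$. Now use (i) and Lemma \ref{Dp}(c).

(iii) Let $K$ be compact, and let $D$ be a bounded domain containing $K$ and $o$. If $2t<\inf_DG_o$ and $y\in E_t$, then $G_y$ is positive and harmonic on $D$, with $G_y(o)<2t$. Harnack's inequality and the interior gradient estimate give $|\nabla G_y|\leq Ct$ on $K$, with $C$ independent of $y$ and $t$. By \eqref{deta} and Lemma \ref{grad}, a.e. on $K$,
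\[
|\nabla\eta_t|\leq C,\qquad|\nabla\eta_t|\leq(Ct)^{\frac1{m-1}}c_mW_t.
\]
Since \eqref{tau} is strict, there is $s>m-1$ with $\delta_s>0$. Lemma \ref{mom} then gives
\[
\int_K|\nabla\eta_t|^s\leq C't^{\frac s{m-1}-1}\to0\quad\text{as }t\to0.
\]
By the Arzel\`a--Ascoli theorem, every sequence $t\to0$ has a subsequence along which $\eta_t$ converges locally uniformly to a constant. The constant is $1$, because $\eta_t(o)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $M$ is $2$-parabolic, it is $m$-parabolic by Corollary \ref{up} applied to the pair $(2,m)$. If $M$ is $2$-hyperbolic, Lemma \ref{main} and Lemma \ref{Dp}(b) give $1\in\D^m$, so $M$ is again $m$-parabolic.

For $p<1+\frac4\tau$ the pair $(p,p+1)$ is admissible, so $p$-parabolicity implies $s$-parabolicity for $s\in[p,p+1]$. Starting from $p=m<1+\frac4\tau$, finitely many such steps reach any exponent in $[m,2+\frac4\tau)$.
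\end{proof}

\section{Liouville properties with applications}

\subsection{The Proof of Theorem \ref{T2}}

We shall use the following observation. Suppose that $M$ is $q$-parabolic, $q>2$, and that a continuous function $f\geq0$ satisfies
\begin{equation}\label{rev}
\int\zeta^2f^q\leq C\int f^{q-2}|\nabla\zeta|^2
\end{equation}
for all compactly supported Lipschitz $\zeta\geq0$. Then $f\equiv0$. Indeed, take $\zeta=\zeta_j^{q/2}$, with $\zeta_j$ as in \eqref{cut} for the exponent $q$. H\"older's inequality gives $\int\zeta_j^qf^q\leq C\int|\nabla\zeta_j|^q\to0$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m\leq p<2+\frac4\tau$ and let $u>0$ be $p$-harmonic. Testing the equation with $\zeta_j^pu^{1-p}$ gives $\|\zeta_j\nabla\log u\|_p\leq\frac p{p-1}\|\nabla\zeta_j\|_p$. By Theorem \ref{T1} we can make the right side tend to $0$. This proves (3) and, after adding a constant to $u$, also (1) for $p\geq m$.

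Now let $p<m$ and let $u$ be bounded. Put $q=\max\{m,p+1\}$, so that $M$ is $q$-parabolic by Theorem \ref{T1}. If $p\geq2$, then $(p,q)$ satisfies \eqref{adm2}. If $p<2$, then $q=m$, and \eqref{adm} follows from the assumption in (2). In both cases \eqref{c2} with $h=0$ is \eqref{rev} for $f=|\nabla u|$. This proves (1) and (2).

For (4), let $u$ be the logarithm of a positive harmonic function, so that $\Delta u=-f^2$. On $\{f>0\}$, Lemma \ref{Bo} applies with $p=2$ and $h=-f$. Subtracting $\kappa\Delta u$ from both sides of \eqref{bochner} gives
\[
\dv\big(X+(1-\kappa)\nabla u\big)\geq-\kappa X_1^2-2\kappa fX_1-V.
\]
Take $b=2m-4$, so that $b(1-\kappa)=2\kappa$. Put
\[
I_1=\int_{\{f>0\}}\zeta^2f^b|X|^2,\qquad I_2=\int\zeta^2f^{b+2},\qquad I_3=\int f^b|\nabla\zeta|^2.
\]
These integrals are finite, since $b\geq2$ and $f|X|\leq|\nabla du|$.

We test the differential inequality with the function \eqref{psi}, as in Lemma \ref{Cac}. The terms containing $fX_1$ cancel up to $O(\epsilon^b)$, and in the limit
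\[
\left(b-\kappa-\frac{\tau b^2}4\right)I_1\leq C\left(\sqrt{(I_1+I_2)I_3}+I_3\right).
\]
The coefficient on the left is positive exactly when $\tau<\frac1{m-1}+\frac1{m-2}$. Testing $\Delta u=-f^2$ with $\zeta^2f^b$ gives $I_2\leq C(I_1+I_3)$. The two inequalities yield $I_2\leq CI_3$, which is \eqref{rev} with $q=2m-2$. Since $\tau<\frac2{m-2}$, we have $m\leq q<2+\frac4\tau$. Hence $f\equiv0$.
\end{proof}

\subsection{The Proof of Theorem \ref{T3}}

Condition $(S_\tau)$ is equivalent to the existence of a positive function $w$ with $\tau\Delta w+Vw\leq0$ \cite{FS}. It therefore passes to the universal cover $\widetilde M$.

Let $\Lambda\subset\pi_1(M)$ be generated by a finite symmetric set $S$, and let $\beta(n)$ be the number of its elements of word length at most $n$. Suppose that $\beta(n)$ is not $O(n^m)$. Then $\widetilde M$ is noncompact, and it is $m$-parabolic by Theorem \ref{T1}.

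If $\liminf\beta(n)/n^{m+1}$ were zero, $\Lambda$ would be virtually nilpotent, by Gromov's theorem \cite{G} in the form given in \cite{DW}. Then $\beta(n)$ would be comparable to $n^d$ for an integer $d$ \cite{Ba}, and necessarily $d\leq m$. Hence $\beta(n)\geq cn^{m+1}$ for some $c>0$.

By \cite{CS}, this growth implies $\|\phi\|_{(m+1)/m}\leq C\|d\phi\|_1$ for finitely supported $\phi:\Lambda\to\R$. Here $d\phi(g,a)=\phi(ga)-\phi(g)$ for $g\in\Lambda$ and $a\in S$. Applying this to $|\phi|^{m^2}$ and using H\"older's inequality, we get
\begin{equation}\label{sob}
|\phi(e)|\leq\|\phi\|_{m(m+1)}\leq C\|d\phi\|_m.
\end{equation}

Fix a ball $B\subset\widetilde M$ and a bounded smooth domain $D$ containing $B$ and all $aB$, $a\in S$. For $\zeta\in C_0^\infty(\widetilde M)$, let $\phi(g)$ be the mean of $\zeta$ over $gB$. The action of $\Lambda$ is properly discontinuous, so $\phi$ has finite support and the sets $gD$ have bounded overlap. The Poincar\'e inequality on each $gD$ gives $\|d\phi\|_m^m\leq C\int|\nabla\zeta|^m$. By \eqref{sob}, $\overline B$ has positive $m$-capacity, a contradiction.

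Thus $\beta(n)=O(n^m)$, and $\Lambda$ is virtually nilpotent by \cite{G}. Finally, $k$ loops that are independent in $H_1(M;\R)$ generate a subgroup which maps onto $\mathbb Z^k$. So $k\leq m$.\qed

\subsection{Application to harmonic maps and $p$-harmonic morphisms}

\begin{theorem}
Let $M$ be as in Theorem \ref{T1}, and let $N$ be complete and simply connected with nonpositive sectional curvature. Then every harmonic map $u:M\to N$ with bounded image is constant.
\end{theorem}

\begin{proof}
Let $f=|du|$ and $X=\nabla\log f$. Since $\nabla du$ is symmetric and trace free, $|\nabla du|^2\geq\frac m{m-1}|\nabla f|^2$. Bochner's formula for harmonic maps then gives $\dv X\geq-\kappa|X|^2-V$ on $\{f>0\}$. Testing with \eqref{psi} for $b=m-2$ gives \eqref{c3} with $h=0$, because $b-\kappa>\tau b^2/4$.

The function $\varrho=\frac12d_N(u,y_0)^2$, with $y_0\in N$ fixed, satisfies $\Delta\varrho\geq f^2$ and $|\nabla\varrho|\leq Cf$. Hence $\int\psi f^2\leq C\int f|\nabla\psi|$. As in Lemma \ref{Cac}, this and \eqref{c3} give \eqref{rev} with $q=m$.
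\end{proof}

A $C^2$ map is a \textit{$p$-harmonic morphism} if it pulls back local $p$-harmonic functions to $p$-harmonic functions. The Picard-type theorem of \cite{CCW} assumes a finite energy. The following one does not.

\begin{theorem}
Let $M$ and $p$ be as in Theorem \ref{T2}(I), and let $k>p$. Then every nonconstant $p$-harmonic morphism $u:M\to\R^k$ has dense image.
\end{theorem}

\begin{proof}
Suppose that $u(M)$ misses the ball $B(y_0,2\epsilon)$. For each $y\in B(y_0,\epsilon)$, the function $|u-y|^{\frac{p-k}{p-1}}$ is bounded and $p$-harmonic, hence constant. A point of $\R^k$ is determined by its distances to the points of a ball. So $u$ is constant.
\end{proof}

\subsection{Application to Conformal Maps}

We use the following theorem of Gromov and Zorich \cite{Z}. A quasiconformal immersion of a conformally parabolic $m$-manifold, $m\geq3$, into a simply connected $m$-manifold is injective, and the omitted set has Hausdorff dimension zero. For $Ric\geq0$ the next result is due to S. Zhu \cite{Zh}.

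\begin{theorem}
Let $M$ be as in Theorem \ref{T1}, simply connected and locally conformally flat. Then $M$ is conformally equivalent to $\R^m$ or to $\R^m\setminus\{0\}$.
\end{theorem}

\begin{proof}
The developing map is a conformal immersion of $M$ into $S^m$. By Theorem \ref{T1} and the theorem just quoted, it identifies $M$ with $S^m\setminus E$, where $E$ is compact, nonempty and totally disconnected. If $E$ had three or more points, $M$ would have at least three ends. This contradicts the splitting theorem of \cite{APX,CMMR}.
\end{proof}

\subsection{Application to stable minimal hypersurfaces}

The following is a higher-dimensional counterpart of the theorem of \cite{FS} on the conformal type of stable minimal surfaces. Its hypotheses are those of the splitting theorems in \cite{CMMR}. The bi-Ricci curvature of an orthonormal pair $e,e'$ in $N$ is $Ric_N(e,e)+Ric_N(e',e')-\sec_N(e,e')$.

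\begin{corollary}
Let $M^m\to N^{m+1}$ be a complete, noncompact, two-sided stable minimal immersion. Assume that $3\leq m\leq5$ and $N$ has nonnegative sectional curvature, or that $3\leq m\leq4$ and $N$ has nonnegative bi-Ricci curvature. Then $M$ is $p$-parabolic for $m\leq p\leq m+1$, its bounded $p$-harmonic functions are constant for $2\leq p\leq m+1$, and the finitely generated subgroups of $\pi_1(M)$ have polynomial growth of degree at most $m$.
\end{corollary}

\begin{proof}
Let $A$ be the second fundamental form and $\mathbf n$ the unit normal. The Gauss equation gives $V\leq\frac{m-1}m|A|^2$ in the first case, and $V\leq|A|^2+Ric_N(\mathbf n,\mathbf n)$ in the second. Stability gives $(S_\tau)$ with $\tau=\frac{m-1}m$ and $\tau=1$ respectively. Both values satisfy \eqref{tau} in the stated dimensions.
\end{proof}

For $N=\R^{m+1}$, Schoen, Simon and Yau \cite{SSY} proved that
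\[
\int|A|^q\zeta^q\leq C\int|\nabla\zeta|^q\qquad\text{for }4\leq q<4+\sqrt{8/m}
\]
and all compactly supported Lipschitz $\zeta\geq0$. With $q=\max\{4,m\}$, the corollary gives $A\equiv0$. This recovers in one argument the stable Bernstein theorems of Chodosh and Li \cite{CL} for $m=3$, of Chodosh, Li, Minter and Stryker \cite{CLMS} for $m=4$, and of Mazet \cite{Ma} for $m=5$. The case $m=6$, due to Hong, Li and Wang \cite{HLW}, lies outside the range \eqref{tau}.

\section{Appendix}

\subsection{Construction of the approximate solutions}

\begin{proposition}\label{ex}
With the notation of \eqref{h}, there is $u_R\in W_0^{1,p}(\Omega_R)$, with $0\leq u_R\leq1$ and $u_R=1$ on $K$, which is a $C^1$ weak solution of \eqref{eq} on $\Omega_R\setminus K$ and satisfies \eqref{ap} with $C$ independent of $R$.
\end{proposition}

\begin{proof}
Let $R-1<R'<R$ and $U=\Omega_{R'}\setminus K$. Then $h$ is bounded on $U$, and $h\leq2l$ on the support of $\chi_0$. For $w,\phi\in W_0^{1,p}(U)$, put $u=\chi_0+w$ and
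\[
\langle\mathcal Aw,\phi\rangle=\int_U|\nabla u|^{p-2}\langle\nabla u,\nabla\phi\rangle+\int_Uh|\nabla u^+|^{p-1}\phi.
\]
The operator $\mathcal A$ from $W_0^{1,p}(U)$ to its dual is bounded and continuous. Since $u|\nabla u^+|^{p-1}\geq0$,
\begin{equation}\label{coer}
\langle\mathcal Aw,w\rangle\geq\|\nabla u\|_p^p-\|\nabla u\|_p^{p-1}\,\big\||\nabla\chi_0|+2l\chi_0\big\|_p,
\end{equation}
so $\mathcal A$ is coercive.

Suppose that $w_j\rightharpoonup w$ and $\limsup\langle\mathcal Aw_j,w_j-w\rangle\leq0$. The contribution of the second integral tends to $0$ by Rellich's theorem. The monotonicity of the $p$-Laplacian and the uniform convexity of $L^p$ then give $w_j\to w$ strongly. Hence $\mathcal A$ is pseudomonotone. A bounded, coercive, pseudomonotone operator from a reflexive Banach space to its dual is surjective \cite{Br}. So there is $w$ with $\mathcal Aw=0$.

Testing with $\min\{u,0\}$ and with $(u-1)^+$ gives $0\leq u\leq1$. Thus $u$ solves \eqref{eq} on $U$. By \eqref{coer}, $\|\nabla u\|_p\leq C$, independently of $R$ and $R'$.

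Let $\xi=\chi h^l$ and test with $\xi\min\{1,u/\epsilon\}\in W_0^{1,p}(U)$. We discard the nonnegative term $\epsilon^{-1}\int_{\{u<\epsilon\}}\xi|\nabla u|^p$ and let $\epsilon\to0$. Since $\nabla u=0$ a.e. on $\{u=0\}$, this gives
\[
\int_U\chi h^{l+1}|\nabla u|^{p-1}\leq\int_U|\nabla\xi|\,|\nabla u|^{p-1}.
\]
By \eqref{h}, $|\nabla\xi|\leq\frac12\chi h^{l+1}+(2l)^l|\nabla\chi|$. Absorbing the first term, and using the energy bound on the support of $\chi_0$, we obtain $\int_Uh^{l+1}|\nabla u|^{p-1}\leq C$.

Finally let $R'\to R$. By the interior $C^{1,\alpha}$ estimates for bounded solutions \cite{D,To}, a subsequence converges in $C^1_{loc}(\Omega_R\setminus K)$, and also weakly in $W_0^{1,p}(\Omega_R)$. The limit $u_R$ satisfies \eqref{ap} by Fatou's lemma.
\end{proof}

\subsection{Sharpness of the constant}\label{sharp}

Hyperbolic space $H^m$ has $V=m-1$, and the bottom of its spectrum is $\frac{(m-1)^2}4$. So it satisfies $(S_\tau)$ with $\tau=\frac4{m-1}$. Write its metric as $dt^2+\cosh^2t\,g_{H^{m-1}}$. For every $p>1$ the function
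\[
u(t)=\int_{-\infty}^t(\cosh s)^{-\frac{m-1}{p-1}}\,ds
\]
is positive, bounded, nonconstant and $p$-harmonic. In particular $H^m$ is $p$-hyperbolic for every $p$. Thus Theorem \ref{T1} and cases (1) and (3) of Theorem \ref{T2} fail at $\tau=\frac4{m-1}$.

Next, let $\Lambda$ be a Schottky group of rank two acting on $H^m$, with critical exponent at most $\frac{m-1}2$. By Sullivan's theorem \cite{Su}, the bottom of the spectrum of $H^m/\Lambda$ is still $\frac{(m-1)^2}4$. This quotient satisfies $(S_\tau)$ with $\tau=\frac4{m-1}$, and its fundamental group is free of rank two. So Theorem \ref{T3} fails at the same value.

Finally, $\R^m$ shows that the exponent $m$ in Theorem \ref{T1} cannot be lowered, and flat tori show the same for the degree in Theorem \ref{T3}.

\begin{thebibliography}{99}

\bibitem{APX} G. Antonelli, M. Pozzetta and K. Xu, \textit{A sharp spectral splitting theorem}, arXiv:2412.12707.

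\bibitem{AX} G. Antonelli and K. Xu, \textit{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem{Ba} H. Bass, \textit{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. 25 (1972), 603--614.

\bibitem{Br} H. Brezis, \textit{\'Equations et in\'equations non lin\'eaires dans les espaces vectoriels en dualit\'e}, Ann. Inst. Fourier 18 (1968), 115--175.

\bibitem{CCMMR} X. Cabr\'e, G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, \textit{Gradient estimates for the Green kernel under spectral Ricci bounds, and the stable Bernstein theorem in $\R^4$}, arXiv:2604.14393.

\bibitem{CMT} G. Carron, I. Mondello and D. Tewodrose, \textit{Kato meets Bakry--\'Emery}, preprint, 2023.

\bibitem{Ca} P. Castillon, \textit{An inverse spectral problem on surfaces}, Comment. Math. Helv. 81 (2006), 271--286.

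\bibitem{CMMR} G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, \textit{Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces}, arXiv:2412.12631.

\bibitem{CCW} S.C. Chang, J.T. Chen and S.W. Wei, \textit{Liouville properties for $p$-harmonic maps with finite $q$-energy}, Trans. Amer. Math. Soc. 368 (2016), 787--825.

\bibitem{Ch} S.Y. Cheng, \textit{Liouville theorem for harmonic maps}, Proc. Sympos. Pure Math. 36 (1980), 147--151.

\bibitem{CL} O. Chodosh and C. Li, \textit{Stable minimal hypersurfaces in $\R^4$}, Acta Math. 233 (2024), 1--31.

\bibitem{CLMS} O. Chodosh, C. Li, P. Minter and D. Stryker, \textit{Stable minimal hypersurfaces in $\R^5$}, arXiv:2401.01492.

\bibitem{Co} T.H. Colding, \textit{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012), 229--263.

\bibitem{CS} T. Coulhon and L. Saloff-Coste, \textit{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.

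\bibitem{D} E. DiBenedetto, \textit{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{DW} L. van den Dries and A.J. Wilkie, \textit{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra 89 (1984), 349--374.

\bibitem{FS} D. Fischer-Colbrie and R. Schoen, \textit{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem{G} M. Gromov, \textit{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--73.

\bibitem{HLW} H. Hong, H. Li and G. Wang, \textit{The stable Bernstein theorem in $\R^7$}, arXiv:2609.15720.

\bibitem{HW} H. Hong and G. Wang, \textit{Mixed radial volume comparison under spectral Ricci bounds}, arXiv:2609.02430.

\bibitem{K} V.A. Kaimanovich, \textit{Brownian motion and harmonic functions on covering manifolds. An entropy approach}, Soviet Math. Dokl. 33 (1986), 812--816.

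\bibitem{LW} P. Li and J. Wang, \textit{Weighted Poincar\'e inequality and rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 921--982.

\bibitem{Ma} L. Mazet, \textit{Stable minimal hypersurfaces in $\R^6$}, arXiv:2405.14676.

\bibitem{Mi} J. Milnor, \textit{A note on curvature and fundamental group}, J. Differential Geom. 2 (1968), 1--7.

\bibitem{SSY} R. Schoen, L. Simon and S.T. Yau, \textit{Curvature estimates for minimal hypersurfaces}, Acta Math. 134 (1975), 275--288.

\bibitem{Su} D. Sullivan, \textit{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem{To} P. Tolksdorf, \textit{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Y} S.T. Yau, \textit{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975), 201--228.

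\bibitem{Zh} S. Zhu, \textit{The classification of complete locally conformally flat manifolds of nonnegative Ricci curvature}, Pacific J. Math. 163 (1994), 189--199.

\bibitem{Z} V.A. Zorich, \textit{Quasiconformal immersions of Riemannian manifolds and a Picard type theorem}, Funct. Anal. Appl. 34 (2000), 188--196.

\end{thebibliography}
\end{document}
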